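# The lattice of varieties of De Morgan–Płonka sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Dudek–Graczyńska theorem describes the subvarieties of the regularisation of any strongly irregular variety. We prove the corresponding theorem for balanced regularisations, that is, for varieties of De Morgan–Płonka sums. If the variety of fibres is finitely generated and congruence distributive, the resulting lattice is finite and explicit. If it is finitely generated and has an edge term, the lattice is countable. Examples show that these conclusions are sharp. As applications, we show that there are exactly 25 varieties of De Morgan bisemilattices, correcting a recent count of 23, and we construct a finite Clifford semigroup with involution that has no finite identity basis.

## 1. Introduction

### Setting

Let $\mathcal L$ be a type without constants, with an arity-preserving involution $f\mapsto f^d$ on its symbols, possibly the identity. The *dual* $D^d$ of an algebra $D$ interprets $f$ as $D$ interprets $f^d$. Throughout, $\mathcal V$ is a variety of type $\mathcal L$ that is

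- *symmetric*: closed under duals;
- *strongly irregular*: it satisfies $x\lhd y\approx x$ for some term $x\lhd y$ in which both variables occur.

We associate $\lhd$ to the left. The variety $\mathcal V^*$ consists of the members of $\mathcal V$ expanded by a negation satisfying the *De Morgan laws*
$$\neg\neg x\approx x,\qquad \neg f(x_1,\dots,x_n)\approx f^d(\neg x_1,\dots,\neg x_n).$$
All our algebras with negation satisfy these laws. We therefore write their terms as $\mathcal L$-terms in the *literals* $x,\neg x,y,\neg y,\dots$. An identity is *balanced* if the same literals occur on both sides.

Let $\mathcal I$ be the variety of involutive semilattices. These are semilattices with an automorphism $\neg$ of order at most two, each $f$ being interpreted as the join of its arguments. The identities of $\mathcal I$ are exactly the balanced ones. For a variety $\mathcal W\subseteq\mathcal V^*$, its *balanced regularisation* is
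$$B(\mathcal W)=\mathcal W\vee\mathcal I .$$
We write $L(\cdot)$ for the lattice of subvarieties.

### Previous results

The regularisation $\widetilde{\mathcal V}$ is defined by those identities of $\mathcal V$ that have the same variables on both sides. It consists of the Płonka sums of members of $\mathcal V$ [14]. In finite type it is finitely based if $\mathcal V$ is [11]. Dudek and Graczyńska [9] proved that $L(\widetilde{\mathcal V})\cong L(\mathcal V)\times\mathbf 2$, and Bonzio and Zecchini [3] extended this to types with constants.

Sums with an involution were introduced by Dolinka and Vinčić [8] and by Randriamahazaka [15]. The latter proved that $B(\mathcal V^*)$ consists of the De Morgan–Płonka sums of members of $\mathcal V$.

To my knowledge, the subvariety lattices have been studied only in individual cases. Dolinka treated normal bands with involution [6] and idempotent distributive semirings with involution [7]. Paoli, Szmuc, Borzi and Zirattu [13] treated De Morgan bisemilattices, where $\mathcal V$ is the variety of distributive lattices. They refuted the natural conjecture $L(B(\mathcal W))\cong L(\mathcal W)\times L(\mathcal I)$ and listed 23 subvarieties. We prove the general theorem that replaces this conjecture.

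### New results

Let $\flat D$ be $D\times D^d$ with the negation $\neg(a,b)=(b,a)$. A **pair** is $(D,R)$, where $D\in\mathcal V$ and $R$ is a possibly empty subuniverse of $\flat D$.

- The *dual* of $(D,R)$ is $(D^d,R)$.
- *Products* are formed componentwise. The empty product is $(1,1^2)$, where $1$ is the one-element algebra.
- $(D,R)$ *divides* $(E,Q)$ if there are a subalgebra $E'\le E$ and a surjective homomorphism $h:E'\to D$ with $R\subseteq (h\times h)(Q\cap E'^2)$.

A **variety of pairs** is a class closed under duals, products and divisors. We write $\langle\mathcal F\rangle$ for the one generated by $\mathcal F$.

Let $D^\infty$ be $D$ with a new element $\infty$ that is absorbing for all operations. A pair determines the subalgebra
$$S(D,R)=R\ \cup\ (D\times\{\infty\})\ \cup\ (\{\infty\}\times D)\ \cup\ \{(\infty,\infty)\}\ \le\ \flat(D^\infty).$$

The involutive semilattices $1$, $1^\infty$, $S(1,\emptyset)$ and $S(1,1^2)$ generate varieties $\mathcal I_1,\mathcal I_2,\mathcal I_3$ and $\mathcal I$, respectively. Together with $\mathcal I_{23}=\mathcal I_2\vee\mathcal I_3$, these are the five subvarieties of $\mathcal I$ (Dolinka; see [13, §3]).

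For $A\in\mathcal V^*$, let $A^\circ$ be its $\mathcal L$-reduct, and put
$$\Gamma(A)=(A^\circ,\{(a,\neg a):a\in A\}).$$
For a variety $\mathcal U\subseteq\mathcal V^*$, let $\mathcal U^\circ$ be the variety generated by its reducts. It is symmetric. If $\mathcal X$ is a symmetric variety with $\mathcal U^\circ\subseteq\mathcal X\subseteq\mathcal V$, put
$$\mathcal P(\mathcal U,\mathcal X)=\langle\,\Gamma(A),\ (D,\emptyset)\ :\ A\in\mathcal U,\ D\in\mathcal X\,\rangle .$$
Write $\mathcal P(\mathcal U)=\mathcal P(\mathcal U,\mathcal U^\circ)=\langle\Gamma(A):A\in\mathcal U\rangle$. Finally, define:

- $M(\mathcal W)$, the poset of all such $(\mathcal U,\mathcal X)$ with $\mathcal U\subseteq\mathcal W$ and $\mathcal X\subseteq\mathcal W^\circ$;
- $\Lambda(\mathcal W)$, the lattice of varieties of pairs contained in $\mathcal P(\mathcal W)$.

Every pair $(D,R)$ divides $\Gamma(\flat D)$, so $\mathcal P(\mathcal V^*)$ is the class of all pairs.

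**Theorem 1.** *For every variety $\mathcal W\subseteq\mathcal V^*$, the lattice $L(B(\mathcal W))$ is isomorphic to the subposet of $L(\mathcal I)\times\Lambda(\mathcal W)$ formed by the following elements $(\mathcal J,\mathcal P)$.*

| $\mathcal J$ | $\mathcal P$ | Corresponding variety |
|---|---|---|
| $\mathcal I_1$ or $\mathcal I_2$ | $\mathcal P(\mathcal U)$, with $\mathcal U\in L(\mathcal W)$ | $\mathcal J\vee\mathcal U$ |
| $\mathcal I_3$ or $\mathcal I_{23}$ | $\mathcal P(\mathcal U,\mathcal X)$, with $(\mathcal U,\mathcal X)\in M(\mathcal W)$ | $\mathcal J\vee\mathcal U\vee\operatorname{var}\{S(D,\emptyset):D\in\mathcal X\}$ |
| $\mathcal I$ | any member of $\Lambda(\mathcal W)$ | $\operatorname{var}\{S(D,R):(D,R)\in\mathcal P\}$ |

*The map $(\mathcal U,\mathcal X)\mapsto\mathcal P(\mathcal U,\mathcal X)$ is an order embedding. In particular,*
$$|L(B(\mathcal W))|=2\,|L(\mathcal W)|+2\,|M(\mathcal W)|+|\Lambda(\mathcal W)|.$$

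Since $B(\mathcal W)$ contains semilattices, it is not congruence distributive and has no edge term. Pairs, however, are built on algebras of $\mathcal V$, so the Mal'cev conditions of $\mathcal V$ apply to them.

**Theorem 2.** *Let $\mathcal V$ be generated by a finite algebra, and let $\mathcal W\subseteq\mathcal V^*$.*

*(a) Suppose $\mathcal V$ is congruence distributive. Let $\Pi$ be the finite set of isomorphism types of pairs $(D,R)\in\mathcal P(\mathcal W)$ with $D$ subdirectly irreducible. Put one pair below another if it divides that pair or its dual. Then $\Lambda(\mathcal W)$ is isomorphic to the lattice of down-sets of $\Pi$. Hence $L(B(\mathcal W))$ is finite. If $\mathcal L$ is finite, all subvarieties of $B(\mathcal W)$ are finitely based.*

*(b) Suppose $\mathcal V$ has an edge term, for instance a Mal'cev term. Then every subvariety of $B(\mathcal W)$ is generated by a finite algebra, and there are at most countably many subvarieties.*

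**Theorem 3.** *There are exactly 25 varieties of De Morgan bisemilattices. Each is defined, relative to the variety of all De Morgan bisemilattices, by at most two explicit identities.*

The lattice in Theorem 2(b) can be infinite even for groups. By Oates and Powell [12], the variety generated by a finite group has finitely many subvarieties, all finitely based. Balanced regularisation destroys both properties.

**Theorem 4.** *Let $\mathcal W$ be the variety of involution semigroups generated by $GL_2(3)$ with $\neg x=x^{-1}$. Then $L(B(\mathcal W))$ is countably infinite. Moreover, $B(\mathcal W)$ contains a Clifford semigroup with involution, of order 1165, that has no finite identity basis, although its semigroup reduct has one.*

Bryant [4] found an analogous failure of the Oates–Powell theorem for groups with a distinguished element. His result suggested Theorem 4, but our proof does not use it. Nonfinitely based finite involution semigroups with finitely based reducts were already known [10]. The point here is that the semigroup is a Płonka sum of groups.

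The last theorem shows that neither hypothesis of Theorem 2(b) can be dropped, even when $L(\mathcal V)$ and $L(\mathcal W)$ are finite.

**Theorem 5.** *Let $d$ be the identity, and let $\mathcal W\subseteq\mathcal V^*$ be defined by $\neg x\approx x$, so that $L(\mathcal W)\cong L(\mathcal V)$. For each of the following conditions there is a variety $\mathcal V$ of finite type satisfying it for which $|L(B(\mathcal W))|=2^{\aleph_0}$.*

*(a) $\mathcal V$ is a minimal discriminator variety, and $\mathcal V^*$ has exactly three subvarieties.*

*(b) $\mathcal V$ is generated by an eight-element algebra and has finitely many subvarieties.*

In (a), both $L(\mathcal W)$ and $L(\mathcal W^\circ)$ are two-element chains. The same holds when $\mathcal W$ is the variety of Boolean algebras, for which $B(\mathcal W)$ has 13 subvarieties (§5). So no description in terms of $L(\mathcal W)$ and $L(\mathcal W^\circ)$ alone can replace Theorem 1.

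## 2. Pairs and basic algebras

A *valuation* of a set $X$ of literals in a pair $(D,R)$ is a map $v:X\to D$ such that
$$(v(x),v(\neg x))\in R\quad\text{whenever both }x,\neg x\in X.$$
It extends to $\mathcal L$-terms on $X$. The pair *satisfies* a balanced identity $s\approx t$ if $v(s)=v(t)$ for all valuations of the literals occurring in it.

Replacing $s$ by $s\lhd\ell$ adds the literal $\ell$ without changing the value of $s$ in $D$. We call this *padding*.

The first lemma adapts the arguments of Birkhoff and Jónsson (see [5]).

**Lemma 6.** *Let $\mathcal F$ be a class of pairs.*

*(a) A pair $(D,R)$ satisfies all balanced identities of $\mathcal F$ if and only if it divides a product of members of $\mathcal F$. If $\mathcal F$ is closed under duals, these pairs form $\langle\mathcal F\rangle$.*

*(b) Suppose that $\mathcal V$ is congruence distributive, $\mathcal F$ is a finite set of finite pairs, and $D$ is finite and subdirectly irreducible. Then the conditions in (a) imply that $(D,R)$ divides a member of $\mathcal F$.*

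*Proof.* (a) Valuations in a product project to the factors, and valuations in a divisor lift. So products and divisors preserve balanced identities.

Conversely, let $(D,R)$ satisfy the balanced identities of $\mathcal F$. Let $T$ be the free $\mathcal V$-algebra on the set
$$X=\{x_r,\neg x_r:r\in R\}\cup\{y_a:a\in D\}.$$
Define a surjective homomorphism $g:T\to D$ by $g(y_a)=a$ and $(g(x_r),g(\neg x_r))=r$.

Suppose $g(s)\ne g(t)$. By padding, represent $s$ and $t$ by terms with a common set $X_0$ of literals. We may arrange that $x_r\in X_0$ if and only if $\neg x_r\in X_0$, and that $X_0$ contains some $x_r$ if $R\neq\emptyset$. The identity $s\approx t$ fails in $(D,R)$, hence in some $(E,Q)\in\mathcal F$. The witnessing valuation extends to $X$, because $Q\ne\emptyset$ if $R\ne\emptyset$.

We thus obtain valuations of $X$ in pairs $(E_i,Q_i)\in\mathcal F$, with extensions $h_i:T\to E_i$, such that
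$$\bigcap_i\ker h_i\subseteq\ker g .$$
So $g$ factors through the image of $(h_i)_i:T\to\prod_i E_i$. The generators $x_r,\neg x_r$ show that every $r\in R$ lifts to $\prod_iQ_i$ within this image. Hence $(D,R)$ divides $\prod_i(E_i,Q_i)$.

The class just described is closed under products and divisors. It is closed under duals if $\mathcal F$ is.

(b) Now there are only finitely many distinct $h_i$. Distributivity gives $\ker g=\bigcap_i(\ker g\vee\ker h_i)$. Since $\ker g$ is meet irreducible, it contains some $\ker h_i$. So $(D,R)$ divides $(E_i,Q_i)$. ∎

We call the following algebras *basic*. Here $A\in\mathcal V^*$ and $(D,R)$ is a pair.

| Basic algebra $C$ | Its pair | Its index $I(C)$ |
|---|---|---|
| $A$ | $\Gamma(A)$ | $1$ |
| $A^\infty$ | $\Gamma(A)$ | $1^\infty$ |
| $S(D,\emptyset)$ | $(D,\emptyset)$ | $S(1,\emptyset)$ |
| $S(D,R)$, $R\neq\emptyset$ | $(D,R)$ | $S(1,1^2)$ |

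Every basic algebra embeds in some $\flat(D^\infty)$. In the first two rows take $D=A^\circ$ and use $a\mapsto(a,\neg a)$. The index is the image of $C$ under the homomorphism $\flat(D^\infty)\to\flat(1^\infty)$ that collapses $D$.

**Lemma 7.** *Let $C$ be a basic algebra.*

*(a) $C$ satisfies a balanced identity if and only if its pair and the dual pair both do. In particular, $C\in B(\mathcal V^*)$.*

*(b) $I(C)\models s\approx t$ if and only if $C$ satisfies both $s\lhd t\approx s$ and $t\lhd s\approx t$.*

*Proof.* (a) Valuations in $\Gamma(A)$ are exactly those induced by assignments in $A$, and $\neg$ is an isomorphism between $\Gamma(A)$ and its dual. Also, $A$ and $A^\infty$ satisfy the same balanced identities. This settles the first two rows.

Consider an assignment in $S(D,R)$ and the first coordinates of the values of the literals in the identity. If one of them is $\infty$, both sides have first coordinate $\infty$. Otherwise they form a valuation in $(D,R)$. Every valuation $v$ arises in this way: if a literal $\ell$ occurs without its negation, give it the value $(v(\ell),\infty)$. So the first coordinates of the two sides always agree exactly when $(D,R)$ satisfies the identity. The second coordinates give the same condition for $(D^d,R)$.

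A balanced identity of $\mathcal V^*$ holds in $\flat D$, and hence in $(D,D^2)$ and its dual. It therefore holds in $S(D,D^2)=\flat(D^\infty)$. Thus all basic algebras lie in $B(\mathcal V^*)$.

(b) In both $D^\infty$ and its dual, $a\lhd b$ equals $a$ if $b\ne\infty$, and equals $\infty$ otherwise. So elements $a,b\in C$ satisfy $a\lhd b=a$ and $b\lhd a=b$ exactly when they have $\infty$ in the same coordinates. This means that they have the same image in $I(C)$. ∎

**Lemma 8.** *Let $A$ satisfy the De Morgan laws and have its reduct in $\widetilde{\mathcal V}$. Then $A$ is a subdirect product of basic algebras. Consequently these two conditions define $B(\mathcal V^*)$, and every subvariety of $B(\mathcal V^*)$ is generated by basic algebras.*

*Proof.* By Płonka's theorem, the reduct of $A$ is a Płonka sum of algebras $D_i\in\mathcal V$ over a join semilattice, with transition maps $p_{ij}$. For each $j$, define $h_j:A\to D_j^\infty$ on $D_i$ to be $p_{ij}$ if $i\le j$, and constantly $\infty$ otherwise.

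These maps are $\mathcal L$-homomorphisms. They separate points, since $h_j$ is injective on $D_j$ and separates $D_j$ from $D_i$ whenever $i\not\le j$. By the De Morgan laws,
$$a\mapsto(h_j(a),h_j(\neg a))$$
is a homomorphism $A\to\flat(D_j^\infty)$. It remains to show that every subalgebra $C\le\flat(D^\infty)$ is basic.

Put $R=C\cap D^2$ and $E=\{a\in D:(a,\infty)\in C\}$. If $E=\emptyset$, then $C$ is trivial, or is $R$, or is $R^\infty$, with $R\in\mathcal V^*$.

Otherwise $E$ is a subalgebra of $D$. Choose $e\in E$. For $(a,b)\in R$ we have $(a,b)\lhd(e,\infty)=(a,\infty)$. Since $R$ is symmetric, $R\subseteq E^2$. Also $(e,\infty)\lhd(\infty,e)=(\infty,\infty)$. Hence $C=S(E,R)$.

Every member of $B(\mathcal V^*)$ satisfies the two hypotheses, so the last assertions follow from Lemma 7(a). ∎

## 3. Proof of Theorem 1

Let $\mathcal K\subseteq B(\mathcal V^*)$ be a variety. Put $\iota(\mathcal K)=\mathcal K\cap\mathcal I$, and let $\lambda(\mathcal K)$ be the class of pairs satisfying all balanced identities of $\mathcal K$. Both maps preserve inclusion. Let $\mathcal C$ be any class of basic algebras generating $\mathcal K$. One exists by Lemma 8.

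**Step 1: computing the invariants.** By Lemmas 6(a) and 7(a), $\lambda(\mathcal K)$ is the variety of pairs generated by the pairs of the members of $\mathcal C$. Moreover, $\mathcal K$ and $\lambda(\mathcal K)$ satisfy the same balanced identities.

We claim that $\iota(\mathcal K)$ is generated by the indices of the members of $\mathcal C$. These indices lie in $\iota(\mathcal K)$. If they all satisfy $s\approx t$, then by Lemma 7(b)
$$\mathcal K\models s\lhd t\approx s,\qquad \mathcal K\models t\lhd s\approx t. \tag{1}$$
Since $\lhd$ is commutative in $\mathcal I$, it follows that $\iota(\mathcal K)\models s\approx t$. This proves the claim.

**Step 2: the invariants determine the variety.** For arbitrary terms $s,t$, the identity $s\lhd t\approx t\lhd s$ is balanced. By Step 1 and (1),
$$\mathcal K\models s\approx t\iff \iota(\mathcal K)\models s\approx t\ \text{ and }\ \lambda(\mathcal K)\models s\lhd t\approx t\lhd s .$$
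Hence $\mathcal K\mapsto(\iota(\mathcal K),\lambda(\mathcal K))$ is an order embedding.

**Step 3: the image.** Suppose $\iota(\mathcal K)\ne\mathcal I$. Then $\mathcal C$ consists of algebras of the forms $A$, $A^\infty$ and $S(D,\emptyset)$. Let $\mathcal U$ be generated by the algebras $A$ that occur. Let $\mathcal X$ be the symmetric variety generated by $\mathcal U^\circ$ and the algebras $D$ that occur.

The constructions $A\mapsto\Gamma(A)$ and $D\mapsto(D,\emptyset)$ preserve nonempty products, and they turn subalgebras and quotients into divisors. So $\lambda(\mathcal K)=\mathcal P(\mathcal U,\mathcal X)$. If $\iota(\mathcal K)\subseteq\mathcal I_2$, then no $S(D,\emptyset)$ occurs, and $\lambda(\mathcal K)=\mathcal P(\mathcal U)$.

Conversely, Step 1 shows that each variety in the table of Theorem 1 has the invariants listed beside it. Here we use that the pairs on a one-element algebra belong to every variety of pairs.

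**Step 4: recovering the parameters.** Let $\mathcal P=\mathcal P(\mathcal U,\mathcal X)$. We claim that
$$\mathcal X=\{D:(D,\emptyset)\in\mathcal P\},\qquad \mathcal U=\{A\in\mathcal V^*:\Gamma(A)\in\mathcal P\}. \tag{2}$$
The first equality holds because the pairs with first component in $\mathcal X$ form a variety of pairs containing the generators of $\mathcal P$.

For the second, let $s\approx t$ be an identity of $\mathcal U$. The balanced identity
$$s\lhd t\lhd z\lhd\neg z\approx t\lhd s\lhd z\lhd\neg z$$
holds in $\Gamma(A)$ exactly when $A\models s\approx t$. It holds vacuously in every $(D,\emptyset)$. Hence it holds in $\mathcal P$, and every $A$ with $\Gamma(A)\in\mathcal P$ satisfies $s\approx t$. This proves (2). Thus $(\mathcal U,\mathcal X)\mapsto\mathcal P(\mathcal U,\mathcal X)$ is an order embedding.

Finally, $B(\mathcal W)$ has invariants $(\mathcal I,\mathcal P(\mathcal W))$. Restricting to the elements below it proves the theorem. ∎

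The description also yields axioms. Say that a set $\Sigma$ of balanced identities *defines* $\mathcal P$ if $\mathcal P$ consists of the pairs which, together with their duals, satisfy $\Sigma$.

**Corollary 9.** *The variety corresponding to $(\mathcal J,\mathcal P)$ is axiomatised relative to $B(\mathcal V^*)$ by any set defining $\mathcal P$, together with the identity below (none is needed if $\mathcal J=\mathcal I$).*

| $\mathcal J$ | Identity |
|---|---|
| $\mathcal I_1$ | $x\lhd y\approx x$ |
| $\mathcal I_2$ | $x\lhd\neg x\approx x$ |
| $\mathcal I_3$ | $x\lhd\neg x\lhd y\approx x\lhd\neg x$ |
| $\mathcal I_{23}$ | $x\lhd\neg x\lhd y\approx x\lhd\neg x\lhd\neg y$ |

*Proof.* By Steps 1 and 2, a basic algebra $C$ belongs to the variety exactly when its pair is in $\mathcal P$ and $I(C)\in\mathcal J$. Lemma 7(a) handles the first condition.

Each listed identity $s\approx t$ defines $\mathcal J$ within $\mathcal I$ [13, §3]. It also holds in $\mathcal V^*$, so $s\lhd t\approx t\lhd s$ holds in $C$. By Lemma 7(b), $C\models s\approx t$ if and only if $I(C)\in\mathcal J$. Now apply Lemma 8. ∎

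## 4. Proof of Theorem 2

**(a)** By Jónsson's lemma, $\mathcal V$ has finitely many subdirectly irreducible members, all finite. So $\Pi$ is finite.

Any pair $(D,R)$ divides the product of its quotients $(D/\theta,R/\theta)$ with $D/\theta$ subdirectly irreducible, and each of these quotients divides $(D,R)$. Hence each $\mathcal P\in\Lambda(\mathcal W)$ is generated by the down-set $\mathcal P\cap\Pi$. Conversely, a down-set $\mathcal F\subseteq\Pi$ is closed under duals, and Lemma 6(b) gives $\langle\mathcal F\rangle\cap\Pi=\mathcal F$. This is the required isomorphism. By Theorem 1, $L(B(\mathcal W))$ is finite.

If $\mathcal L$ is finite, then $\mathcal V$ is finitely based by Baker's theorem [2], and so is $\widetilde{\mathcal V}$ by [11]. By Lemma 8, $B(\mathcal V^*)$ is finitely based. It has finitely many subvarieties, so each of them is finitely based.

**(b)** A *clonoid* from a set $Y$ to an algebra $F$ is a set of maps $Y^n\to F$ ($n\geq1$) closed under the operations of $F$ and under substituting variables for variables. Aichinger and Mayr [1, §5] proved that these clonoids satisfy the descending chain condition when $Y$ and $F$ are finite and $F$ has an edge term. We adapt their encoding of equational theories.

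Let $\mathcal V=\operatorname{var}(E)$ with $E$ finite, and put $X_n=\{x_i,\neg x_i,y_i:i\le n\}$. For a variety of pairs $\mathcal P$, consider the maps
$$(s^E,t^E):(E^3)^n\to E^2,$$
where $s,t$ are terms on $X_n$ that agree under all valuations of $X_n$ in members of $\mathcal P$. They form a clonoid from $E^3$ to $E^2$. Using $\{y_1,\dots,y_n\}$ in place of $X_n$ gives a second clonoid, from $E$ to $E^2$.

Since $E$ generates $\mathcal V$, the agreement of $s$ and $t$ depends only on $s^E$ and $t^E$. After renaming literals, the second clonoid records the balanced identities of $\mathcal P$ in which no variable occurs with both signs. The first records the others, since a valuation of the literals of such an identity extends to $X_n$. By Lemma 6(a), the two clonoids determine $\mathcal P$. Both shrink as $\mathcal P$ grows.

So $\Lambda(\mathcal W)$ satisfies the ascending chain condition, and by Theorem 1 so does $L(B(\mathcal W))$.

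The algebra $\flat E$ generates $\mathcal V^*$, because in its first coordinate the literals take independent values. Thus $B(\mathcal V^*)$ is finitely generated, and hence locally finite. Each subvariety is the join of the ascending chain of varieties generated by its free algebras of finite rank. It is therefore generated by one of these finite algebras. They are quotients of the finite free algebras of $B(\mathcal V^*)$, so there are only countably many. ∎

## 5. De Morgan bisemilattices: proof of Theorem 3

Let $\mathcal V$ be the variety of distributive lattices, with $\wedge^d=\vee$ and $x\lhd y=x\wedge(x\vee y)$. Then $B(\mathcal V^*)$ is the variety of De Morgan bisemilattices [13, 15]. The subvarieties of $\mathcal V^*$ are the trivial variety and the varieties of Boolean algebras, Kleene lattices and De Morgan lattices (Kalman; see [13, §2]).

The only subdirectly irreducible member of $\mathcal V$ is $\mathbf 2$. Divisibility between pairs on $\mathbf 2$ is inclusion of relations, and duality interchanges $0$ and $1$. Up to duality, the subuniverses of $\flat\mathbf 2$ are
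$$o=\emptyset,\quad p=\{00\},\quad b=\{01,10\},\quad k=\{00,01,10\},\quad m=\mathbf 2^2 .$$
They are ordered by $o<p<k$, $o<b<k$ and $k<m$, with $p$ and $b$ incomparable. This poset has seven down-sets.

The four varieties $\mathcal P(\mathcal U)$ correspond to the empty down-set and to those generated by $b$, $k$ and $m$. The only further member of $M(\mathcal V^*)$ has $\mathcal U$ trivial and $\mathcal X=\mathcal V$. It gives $\{o\}$. Theorems 1 and 2(a) now yield the following table, where $\underline x=x\wedge\neg x$ and $\overline x=x\vee\neg x$.

| Down-set | Defining identity | Possible $\mathcal J$ |
|---|---|---|
| empty | $x\wedge y\approx x\vee y$ | all five |
| $o$ | $\underline x\wedge y\approx\underline x\vee y$ | $\mathcal I_3,\mathcal I_{23},\mathcal I$ |
| $o,p$ | $\underline x\approx\overline x$ | $\mathcal I$ |
| $o,b$ | $\underline x\vee y\approx\overline x\wedge y$ | all five |
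| $o,p,b$ | $\underline x\wedge\underline y\approx\underline x\vee\underline y$ | $\mathcal I$ |
| $o,p,b,k$ | $(\underline x\vee\underline y)\wedge\overline x\wedge\overline y\approx\underline x\vee\underline y$ | all five |
| $o,p,b,k,m$ | none | all five |

The middle column is checked by evaluating in each relation and its dual. The values $00$, $01$, $10$, $11$ of $(x,\neg x)$ give the values $00$, $01$, $01$, $11$ of $(\underline x,\overline x)$, while a variable occurring with only one sign is unrestricted.

There are $5+3+1+5+1+5+5=25$ varieties, ordered componentwise. Corollary 9 defines each by at most two identities. ∎

Rows one, two and four give the 13 subvarieties of the balanced regularisation of Boolean algebras.

**Comparison with [13].** Let $A_6=S(\mathbf 2,\{00\})$, a six-element algebra. The two varieties missing from [13, Theorem 5.3] are $\operatorname{var}(A_6)$ and its join with Boolean algebras.

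The omission can be checked directly. The algebra $A_6$ satisfies $\underline x\approx\overline x$, so its variety contains no nontrivial Boolean algebra. Every variety listed in [13] with this property lies in $\operatorname{var}(S(\mathbf 2,\emptyset))\vee\mathcal I$, and so satisfies $\underline x\wedge y\approx\underline x\vee y$. This identity fails in $A_6$ at $x=(0,0)$, $y=(1,\infty)$.

The faulty step is [13, Theorem 5.2]. It asserts that a subdirectly irreducible sum over $S(1,1^2)$ generates the join of $\mathcal I$ with the variety of its bottom fibre. But $A_6$ has a trivial bottom fibre and is not in $\mathcal I$. It is also subdirectly irreducible. Indeed, by applying $\neg$ if necessary and then $a\mapsto a\lhd(0,\infty)$, we see that every nontrivial congruence is nontrivial on $\mathbf 2^\infty\times\{\infty\}$. It therefore identifies $(0,\infty)$ and $(1,\infty)$.

## 6. Groups: proof of Theorem 4

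Let $\mathcal L$ consist of a multiplication and its opposite, interchanged by $d$. Let $\mathcal V$ be generated by $K=GL_2(3)$, and take $x\lhd y=xy^{48}$. Inverses in group words are read as 47th powers. The members of $B(\mathcal V^*)$ are Clifford semigroups with involution. Since $\mathcal V$ has a Mal'cev term, $L(B(\mathcal W))$ is countable by Theorem 2(b).

For a subgroup $H\le G\in\mathcal V$, write $(G,H)$ for the pair $(G,\{(h,h^{-1}):h\in H\})$. Inversion is an isomorphism between this pair and its dual. The pair divides $\Gamma(G)$, so $S(G,H)\in B(\mathcal W)$.

### A sequence of words

Let $N=SL_2(3)$, let $Q\le N$ be the quaternion subgroup, and let $z=-I$. Then $z$ is central, and $K/\langle z\rangle\cong S_4$, with $N$ and $Q$ mapping to $A_4$ and the Klein four-group. Let $\sigma:K\to\mathbb F_2$ be the homomorphism with kernel $N$.

Using left-normed commutators, with $[x,y]=x^{-1}y^{-1}xy$, put
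$$w_m=\big[a^3,[b,y_1,\dots,y_m]\big]^2\qquad(m\ge1).$$
For $a,b\in N$, let $\varepsilon(a,b)=1$ if $a^3\notin\langle z\rangle$ and $b\notin Q$, and let $\varepsilon(a,b)=0$ otherwise. We claim that
$$w_m=z^{\,\varepsilon(a,b)\,\sigma(y_1)\cdots\sigma(y_m)}\qquad(a,b\in N,\ y_i\in K). \tag{3}$$

Put $c=[b,y_1,\dots,y_m]\in N$. In $K/Q\cong S_3$, an element $r\in A_3$ satisfies $[r,y]=r$ for odd $y$ and $[r,y]=1$ for even $y$. So $c\notin Q$ exactly when $b\notin Q$ and all $\sigma(y_i)=1$.

Next, $a^3\in Q$, and the centraliser in $A_4$ of an involution is the four-group. Thus the element $[a^3,c]\in Q$ lies outside $\langle z\rangle$ exactly when $a^3\notin\langle z\rangle$ and $c\notin Q$. Elements of $Q\setminus\langle z\rangle$ square to $z$, and elements of $\langle z\rangle$ square to $1$. This proves (3).

Let $e_m$ be the balanced identity
$$w_m\lhd\neg a\lhd\neg b\approx w_m^2\lhd\neg a\lhd\neg b .$$
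By Lemma 7(a), $S(G,H)\models e_m$ if and only if $w_m=1$ for all $a,b\in H$ and all $y_i\in G$.

### The finite example

Put
$$G_0=\{(g,h)\in K^2:\sigma(g)=\sigma(h)\}\big/\langle(z,z)\rangle ,$$
and let $H_0$ be the image of the diagonal copy of $N$. Then $|G_0|=576$ and $|H_0|=12$. So $S_0=S(G_0,H_0)$ has $12+2\cdot576+1=1165$ elements.

By (3), when $a,b\in H_0$ the value of $w_m$ is represented by $(1,1)$ or $(z,z)$. Hence $S_0$ satisfies every $e_m$.

### Algebras that lie locally in $\operatorname{var}(S_0)$

For $n\ge1$, put $U=\mathbb F_2^n$ and define
$$\widehat G_n=\{g\in K^U: v\mapsto\sigma(g_v)\text{ is a linear form on }U\},$$
$$Z_n=\{g\in\langle z\rangle^U: g_v=z\text{ for an even number of }v\}.$$
The subgroup $Z_n$ is central in $\widehat G_n$. Let $G_n=\widehat G_n/Z_n$, let $H_n$ be the image of the constant tuples from $N$, and let $S_n=S(G_n,H_n)$.

**Claim 1.** *$S_n$ fails $e_n$.*

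Choose constant tuples $a,b$ with $\varepsilon(a,b)=1$, for instance of orders 4 and 3. Choose $y_i\in\widehat G_n$ with linear form $v\mapsto v_i$. By (3), $w_n$ equals $z$ at the coordinate $(1,\dots,1)$ and equals $1$ elsewhere. So it is not in $Z_n$.

**Claim 2.** *Any $n-1$ elements of $G_n$ lie in a subgroup $G'\supseteq H_n$ with $S(G',H_n)\in\operatorname{var}(S_0)$.*

Lift the elements to $\widehat G_n$. Their $n-1$ linear forms vanish at a common vector $u\ne0$. Put
$$\widehat G'=\{g\in\widehat G_n:\sigma(g_u)=0\},\qquad G'=\widehat G'/Z_n .$$
Then $G'$ contains $H_n$ and the given elements.

Each $g\in\widehat G'$ satisfies $\sigma(g_v)=\sigma(g_{v+u})$ for all $v$. Grouping the coordinates into the cosets $\{v,v+u\}$ therefore defines a homomorphism
$$\widehat G'\to G_0^{\,2^{n-1}}.$$
It sends constant tuples from $N$ into $H_0^{\,2^{n-1}}$. An element of its kernel has $g_v=g_{v+u}\in\langle z\rangle$ for all $v$, and so belongs to $Z_n$. Thus $(G',H_n)$ divides a power of $(G_0,H_0)$. The claim follows from Steps 1 and 2 of §3.

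### Conclusion

By Claim 2, any $n-1$ elements of $S_n$ lie in a subalgebra belonging to $\operatorname{var}(S_0)$. So $S_n$ satisfies all identities of $S_0$ in fewer than $n$ variables. By Claim 1, $S_n\notin\operatorname{var}(S_0)$. As $n$ is arbitrary, $S_0$ has no finite identity basis.

Claim 2, applied to $y_1,\dots,y_m$, also shows that $S_n\models e_m$ for $m<n$. By Claim 1, the varieties $\operatorname{var}(S_n)$ are pairwise distinct. Hence $L(B(\mathcal W))$ is infinite.

Finally, the semigroup reduct of $S_0$ is a Płonka sum of groups from $\operatorname{var}(G_0)$, and it contains $G_0$ and a two-element semilattice. It therefore generates the regularisation of $\operatorname{var}(G_0)$. This variety is finitely based by [12] and [11]. ∎

## 7. Uncountable lattices: proof of Theorem 5

Here $d$ is the identity, so every pair is self-dual. If $H\le D\in\mathcal V$ and $\Delta_H$ is the diagonal of $H$, then $(D,\Delta_H)$ divides $\Gamma(D,\mathrm{id})$, and so lies in $\mathcal P(\mathcal W)$. By Theorem 1, it suffices to generate $2^{\aleph_0}$ varieties of pairs from such pairs. The upper bound holds because the types are finite.

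### (a) A minimal discriminator variety

Let $\Omega\subseteq\{0,1\}^{\mathbb Z}$ be an infinite minimal subshift, such as the Thue–Morse subshift. It has $2^{\aleph_0}$ members, all with the same finite subwords. Any sequence having only these finite subwords belongs to $\Omega$.

For $\omega\in\Omega$, let $D_\omega$ be the algebra on $\mathbb Z$ whose operations are the ternary discriminator $t$, the binary minimum, and
$$s_\pm(x,y)=\begin{cases}x\pm1&x\ne y,\\ x&x=y,\end{cases}\qquad c(x,y)=\begin{cases}x&\omega_x=0,\\ y&\omega_x=1.\end{cases}$$
All these operations are idempotent.

A failure of an identity in $D_\omega$ takes place in a finite interval, and it can be translated into any other $D_{\omega'}$. So all the $D_\omega$ generate the same variety $\mathcal V$. It is strongly irregular, with $x\lhd y=t(y,y,x)$.

**$\mathcal V$ is minimal.** By the theory of discriminator varieties [5, §IV.9], every subdirectly irreducible $D\in\mathcal V$ is simple and embeds in an ultrapower of $D_\omega$. In particular, $D$ is linearly ordered by the minimum operation. Since $D$ has at least two elements, it is closed under $a\mapsto a\pm1$. By Łoś's theorem, for $a\in D$ the elements $a+n$ ($n\in\mathbb Z$) form a copy of some $D_{\omega'}$ with $\omega'\in\Omega$. So $D$ generates $\mathcal V$.

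**$\mathcal V^*$ has three subvarieties.** Any $A\in\mathcal V^*$ is a subdirect product of the images $R$ of the maps $a\mapsto(h(a),h(\neg a))$, where $h$ maps $A^\circ$ onto a subdirectly irreducible algebra $D$. Each $R$ is a symmetric subdirect subalgebra of $D^2$.

Since $D$ is simple and has a Mal'cev term, Fleischer's lemma [5, §IV.10] shows that $R$ is $D^2$ or the graph of an automorphism. In the first case $R=\flat D$, which generates $\mathcal V^*$. In the second case the automorphism is an order-preserving involution, hence the identity, and $R$ generates $\mathcal W$. So $\mathcal W$ and $\mathcal V^*$ are the only nontrivial subvarieties.

**There are $2^{\aleph_0}$ varieties of pairs.** Define terms
$$u_0=x,\qquad u_{\pm1}=s_\pm(x,y),\qquad u_{\pm(n+1)}=s_\pm(u_{\pm n},x)\quad(n\ge1).$$
Then $u_n=x+n$ if $x\ne y$, and $u_n=x$ otherwise. Pad the identity $c(u_n,u_{n+1})\approx u_n$ so that both sides have the literals $x,\neg x,y$.

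A valuation in $(D_\omega,\{(0,0)\})$ must send $x$ to $0$. Hence this pair satisfies the identity exactly when $\omega_n=0$. Distinct sequences $\omega$ therefore give distinct varieties of pairs.

### (b) A finitely generated variety

Let $\mathcal V$ be generated by $E=\{0,1\}^3$ with the operations
$$\delta(a,b,c)=(a_1,b_2,c_3),\qquad a+b=(a_1,\,a_2\vee b_2,\,a_3\vee b_3),$$
$$a-b=(a_1,\,a_2(1-b_2),\,a_3),\qquad \rho(a)=(a_1,\,a_1a_2,\,a_3),\qquad \tau(a)=(a_1,a_2,a_2).$$
Take $x\lhd y=\delta(x,\delta(y,x,y),x)$.

The operation $\delta$ splits each member of $\mathcal V$ into a product of three sorts, and each identity into three sorted identities. The operation $\tau$ induces a map $\mu$ from the second sort to the third, which preserves joins and $0$. Write the $i$th variable as $(y_i,p_i,z_i)$. Modulo $\mathcal V$, the terms of the three sorts are exactly
$$y_i,\qquad \varphi,\qquad \mu(\varphi)\vee\bigvee_{j\in J}z_j ,$$
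where $\varphi(\mathbf y,\mathbf p)$ is any Boolean function that vanishes when $\mathbf p=0$. Indeed, these forms are closed under the operations, and every minterm of such a $\varphi$ is built from the $p_i$ by differences and multiplication by the $y_i$.

**$L(\mathcal V)$ is finite.** Since $\mathcal V$ is locally finite, it suffices to show that every identity is equivalent, modulo $\mathcal V$, to a set of identities in at most three variables. This is clear for the first sort.

Consider an identity of the third sort. If the sets $J$ on its two sides differ, it is equivalent to $z\approx0$. Otherwise it is equivalent to some $\mu(\varphi)\approx\mu(\psi)$. For each Boolean point $(\mathbf u,\mathbf v)$ at which $\varphi$ and $\psi$ differ, put
$$\beta_{\mathbf u}=q\prod_{u_i=1}y_i\prod_{u_i=0}(1-y_i),$$
where $q$ is a new variable of the second sort.

Substituting $v_i\beta_{\mathbf u}$ for each $p_i$ yields $\mu(\beta_{\mathbf u})\approx0$. Conversely, by substitution for $q$, these identities force $\mu$ to vanish on every minterm at which $\varphi$ and $\psi$ differ. So together they imply $\mu(\varphi)\approx\mu(\psi)$.

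In $\mu(\beta_{\mathbf u})\approx0$, identify the variables $y_i$ that have equal $u_i$. The result has at most three variables. It implies the original identity, by substituting $\beta_{\mathbf u}$ for $q$. The second sort is handled in the same way, without $\mu$.

**There are $2^{\aleph_0}$ varieties of pairs.** For $n\geq 2$, regard the elements of $E^n$ as triples of subsets of $[n]=\{1,\dots,n\}$. Put $Y_n=\{[n],\{1\},\dots,\{n\}\}$. Then $Y_n\times2^{[n]}\times2^{[n]}$ is a subalgebra of $E^n$.

Recording only whether the third component is nonempty is compatible with the operations. This gives a quotient $D_n$, with a subalgebra $H_n$:
$$D_n=Y_n\times2^{[n]}\times\{0,1\},\qquad H_n=\{[n]\}\times\{\emptyset,[n]\}\times\{0,1\}.$$

For $m\ge2$, let $\nu_m$ be the $m$-ary Boolean function that is $0$ precisely when exactly one argument is $1$. Consider the identity
$$\mu(p_0)\approx\mu\big(p_0\,\nu_m(y_1,\dots,y_m)\big).$$
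Write it in the one-sorted variables $x_i=(y_i,p_i,z_i)$, and pad it to the literals $x_0,\neg x_0,x_1,\dots,x_m$.

In the pair $(D_n,\Delta_{H_n})$, the value of $p_0$ is $\emptyset$ or $[n]$. So the identity fails there exactly when $[n]$ is a disjoint union of $m$ members of $Y_n$, that is, exactly when $m=n$. Distinct subsets of $\{(D_n,\Delta_{H_n}):n\ge2\}$ therefore generate distinct varieties of pairs. ∎
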